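\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\D{\mathbb{D}}\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\G{\mathbb{G}}
\def\L{\mathbb{L}}\def\N{\mathbb{N}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Y{\mathbb{Y}}
\def\Fc{\mathcal{F}}\def\Gc{\mathcal{G}}\def\Nc{\mathcal{N}}\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}\def\Sc{\mathcal{S}}\def\Yc{\mathcal{Y}}
\def\Yh{\widehat{\Yc}}\def\Yt{\widetilde{\Yc}}\def\Pb{\overline{\P}}
\def\Om{\Omega}\def\om{\omega}\def\eps{\varepsilon}\def\1{\mathbf{1}}
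\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{Control of nonlinear kernels with semi--analytic data,\\ and second order BSDEs under optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimisation of solutions of backward stochastic differential equations (BSDEs) over a non--dominated family of laws, in the framework of Possama\"i, Tan and Zhou. We first prove the dynamic programming principle when the terminal condition and the generator are only upper semi--analytic, and only their negative parts are integrable. We then show that the associated second order BSDE has a smallest super--solution as soon as the value is finite, and a unique solution when the data are uniformly integrable. Boundedness in $L^1$ is not sufficient for the latter. Finally, we determine how integrable this solution is. Data bounded in $L^p$ give a solution in weak $L^p$, and not in $L^p$ in general. A bound on a convex moment $\Psi$ of the data guarantees a solution in $L^p$ if and only if $\int^\infty x^{p-1}\Psi(x)^{-1}dx<\infty$. In particular, Doob's $L^p$ inequality is false under the $G$--expectation, for every $p>1$.
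\end{abstract}

\section{Introduction}

A proof of the dynamic programming principle (DPP) which does not rely on regularity of the value function needs a class of measurable functions that is stable under both integration and optimisation. Borel functions do not form such a class, and upper semi--analytic functions do. This is the basis of the discrete time theory of Bertsekas and Shreve \cite{BS}, and of its continuous time versions by Nutz and van Handel \cite{NvH} and El Karoui and Tan \cite{ET}. Possama\"i, Tan and Zhou \cite{PTZ} replaced the expectation by the solution of a Lipschitz BSDE. They proved the DPP for Borel data bounded in $L^p$, $p>1$. Under a stronger condition, which involves the running supremum of conditional moments of the data, they deduced that the second order BSDEs (2BSDEs) of Soner, Touzi and Zhang \cite{STZ12} are well posed without any continuity in $\om$.

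This theory has since been extended to random horizons by Lin, Ren, Touzi and Yang \cite{LRTY}, and to semi--martingales with jumps, in a square integrable setting, by Possama\"i, Rodrigues and Saplaouras \cite{PRS1,PRS2}. Ren, Touzi and Yang \cite{RTY} treated uniformly integrable data, for non--degenerate local martingale laws in strong formulation. To our knowledge, the data are Borel in all these works. Our purpose is to find the right measurability and integrability conditions in the setting of \cite{PTZ}.

Our first result, in Section \ref{sec:dpp}, concerns measurability. Borel measurability of the terminal condition is described as crucial in \cite[Remark 2.2]{PTZ}, because the solution of a BSDE can be an infimum of expectations, and infima do not preserve upper semi--analyticity. We show that it can nevertheless be dropped, for the generator as well. This matters for two reasons: the value function is only upper semi--analytic, and so is the Hamiltonian of a control problem with Borel coefficients. The idea is that of the capacitability theorem of Choquet and Dellacherie \cite{Del}, which was used by Bartl \cite{Bartl} for sublinear and convex kernels. It allows us to exchange the lack of Borel measurability for an additional control variable, and no convexity is needed.

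Our second result is the wellposedness of 2BSDEs, in Sections \ref{sec:reg} and \ref{sec:2bsde}. If each BSDE is well posed and the value is finite, then the regularised value function is the smallest super--solution. If the data are uniformly integrable, in a sense borrowed from \cite{RTY}, it is the unique solution. The laws may have a drift, may be degenerate, and need not have the martingale representation property. Moreover, the non--decreasing process is integrable, whereas \cite{RTY} works with its moments of order less than one. We can therefore keep the original minimality condition of \cite{STZ12,PTZ}.

Our third result concerns the estimates. It is known from Song \cite{Song} and Soner, Touzi and Zhang \cite{STZ11} that Doob's inequality holds under the $G$--expectation if one accepts a loss in the exponent. Whether it can be improved is stated as an open problem in \cite[Remark 4.1]{PTZ}, where it is the reason for the additional integrability condition. We prove in Section \ref{sec:2bsde} that there is no loss in weak $L^p$ or for Choquet integrals, and that a logarithmic loss suffices in $L^p$. We show in Section \ref{sec:doob} that these bounds are optimal. In particular, Doob's inequality fails on $L^p_G$, and \cite[Theorem 4.1]{PTZ} becomes false if its additional condition is simply removed.

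We do not consider jumps or non--Lipschitz generators. Nor do we address the aggregation of the non--decreasing processes, for which see \cite[Remark 4.2]{PTZ}. Statements of \cite{PTZ} are numbered as in its arXiv version.

\subsection*{Notations}
We fix $T>0$, $d\ge1$ and $\mu,L\ge0$, and set $\ell(y,z):=\mu|y|+L\|z\|$ on $\R\times\R^d$. The set of symmetric positive semi--definite matrices is $\mathbb S_d^{\ge0}$. We fix a Borel map $a\mapsto a^{1/2}$ on it with $a^{1/2}(a^{1/2})^\top=a$, and write $a^\oplus$ for the Moore--Penrose pseudoinverse. We let $\T:=\{iT2^{-k}:k\ge0,\ 0\le i\le2^k\}$ and $Y^*:=\sup_s|Y_s|$. The letter $C$ denotes constants which depend only on $T$, $\mu$, $L$ and the exponents involved.

\subsection{Probabilistic framework}

\subsubsection{Canonical space and measurable selection}
Let $\Om$ be the space of continuous paths from $[0,T]$ to $\R^d$ started at $0$. Let $X$ be the canonical process, $\F=(\Fc_s)$ its raw filtration, and $\mathbb M_1$ the Polish space of probability measures on $\Om$. Under a given $\P$, stochastic calculus refers to the usual augmentation $\G=(\Gc_s)$ of $\F$. Paths being continuous, $\Gc_{r-}$ and $\Fc_r$ agree up to null sets for $r>0$. For an $\F$--stopping time $\tau$, we write $(\P^\tau_w)_{w\in\Om}$ for a regular conditional distribution of $\P$ given $\Fc_\tau$. For an $\Fc_\tau$--measurable kernel $\nu$, we set $\P\otimes_\tau\nu:=\int\nu_w\P(dw)$.

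A function $\phi$ on a Polish space is upper semi--analytic (u.s.a.) if the sets $\{\phi>c\}$ are analytic. Such functions are universally measurable. They are stable under countable suprema and infima, and under composition on the right with Borel maps. We use the following result \cite[Propositions 7.47 and 7.50]{BS}. If $A\subset E\times E'$ is analytic and $\phi$ is u.s.a.\ on $A$, then $\bar\phi(e):=\sup\{\phi(e,e'):(e,e')\in A\}$ is u.s.a. Moreover, for each $k\ge1$ there is a universally measurable $\nu$ on the projection of $A$, with graph in $A$, such that
\begin{equation}\label{eq:sel}
\phi(e,\nu(e))\ge(\bar\phi(e)-1/k)\wedge k .
\end{equation}

\subsubsection{Semi--martingale measures}
Let $\Sc$ be the set of pairs $(t,\P)$ such that $X_{\cdot\wedge t}$ is $\P$--a.s.\ a fixed path, and $X_{\cdot\vee t}-X_t$ is a $\P$--semi--martingale with absolutely continuous characteristics. By Neufeld and Nutz \cite[Theorem 2.6]{NN}, $\Sc$ is Borel, and the differential characteristics $(b^\P_s(\om),a^\P_s(\om))$ have $\F$--predictable versions which are jointly Borel in $(t,\P,s,\om)$. For $t=0$, the process $a^\P=:\widehat a$ does not depend on $\P$. On $[t,T]$ we set
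\[
\sigma:=(a^\P)^{1/2},\qquad X^c:=X-X_t-\int_t^\cdot b^\P_sds,\qquad W:=\int_t^\cdot\sigma_s^\oplus dX^c_s .
\]
Then $dX^c=\sigma dW$ and $d\langle W\rangle=\sigma^\oplus\sigma\,ds$, where $\sigma^\oplus\sigma$ is the orthogonal projection on the range of $\sigma^\top$. For a c\`adl\`ag semi--martingale $Y$, we define a predictable process $\nabla Y$, with values in this range, by
\[
d[Y,W]_s=\nabla Y_s\,ds,\qquad\text{so that}\qquad\int_t^T\|\nabla Y_s\|^2ds\le[Y]_T-[Y]_t .
\]

\subsection{Functional spaces and solutions}
Fix $(t,\P)\in\Sc$. Let $\Qc(\P)$ be the set of measures with density process $\Lambda=\mathcal E(\int_t^\cdot\gamma\cdot dW)$, where $\gamma$ is predictable and $\|\gamma\|\le L$. Following \cite{RTY}, we set
\[
\|\zeta\|_\P:=\sup_{\Q\in\Qc(\P)}\E^\Q[|\zeta|],\qquad
\L(\P):=\Big\{\zeta:\lim_{n\to\infty}\|(|\zeta|-n)^+\|_\P=0\Big\}.
\]
We let $\D(\P)$ be the space of c\`adl\`ag adapted processes $Y$ with $\lim_n\sup_\tau\|(|Y_\tau|-n)^+\|_\P=0$, where $\tau$ ranges over stopping times. For $L=0$ these are $L^1(\P)$ and the class (D).

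The densities $\Lambda_T$ have uniformly bounded moments of every order, positive or negative. Hence
\begin{equation}\label{eq:equiv}
\Q(A)\le C\,\P(A)^{1/2},\qquad\P(A)\le C\,\Q(A)^{1/2},\qquad\Q\in\Qc(\P).
\end{equation}
It also follows that $L^p(\P)\subset\L(\P)$ for $p>1$, and that dominated convergence holds in $\L(\P)$ for the norm $\|\cdot\|_\P$. Since $\Qc(\P)$ is stable under pasting at stopping times, Jensen's inequality gives, for every convex non--decreasing $\Phi\ge0$,
\begin{equation}\label{eq:jensen}
\big\|\Phi\big(\E^\Q[|\zeta|\,|\,\Gc_\tau]\big)\big\|_\P\le\|\Phi(|\zeta|)\|_\P,\qquad\Q\in\Qc(\P).
\end{equation}

A \emph{generator} is a predictable random field $h_s(y,z)$ such that $|h(y,z)-h(y',z')|\le\ell(y-y',z-z')$, and such that $h^0:=h(0,0)$ is a.s.\ integrable in time. A c\`adl\`ag semi--martingale $Y$ is an \emph{$h$--super--solution} if
\[
Y-Y_t+\int_t^\cdot h_s(Y_s,\nabla Y_s)ds+K
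\]
is a local martingale for some predictable non--decreasing $K$ with $K_t=0$. This $K$ is unique, and $Y$ is an \emph{$h$--solution} if $K=0$. Take $Z:=(a^\P)^\oplus d[Y,X]/ds$, so that $\sigma^\top Z=\nabla Y$. The definition then reads
\begin{equation}\label{eq:dyn}
Y_s=Y_T+\int_s^Th_r(Y_r,\sigma_r^\top Z_r)dr-\int_s^TZ_r\cdot dX^c_r-\int_s^TdM_r+K_T-K_s,
\end{equation}
where $M$ is a local martingale orthogonal to $X^c$.

\subsection{Assumptions}
We are given $\xi:\Om\to\R$, a function $g:[0,T]\times\Om\times\R\times\R^d\times\mathbb S_d^{\ge0}\times\R^d\to\R$, and sets $\Pc(t,\om)$ of measures $\P$ with $(t,\P)\in\Sc$. Our $g$ is $-f$ in the notation of \cite{PTZ}. The following is assumed throughout.

\begin{Assumption}\label{ass:main}
{\rm(i)} $\xi$ is u.s.a. For each $(y,z)$, the map $(s,\om,a,b)\mapsto g(s,\om,y,z,a,b)$ is u.s.a., and $|g(s,\om,y,z,a,b)-g(s,\om,y',z',a,b)|\le\ell(y-y',z-z')$.

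{\rm(ii)} $\Pc(t,\om)=\Pc(t,\om_{\cdot\wedge t})$, and $X=\om$ on $[0,t]$ a.s.\ under each of its elements. The set $\{(t,\om,\P):\P\in\Pc(t,\om)\}$ is analytic, and $\Pc_0:=\Pc(0,\om)$ is not empty.

{\rm(iii)} If $\P\in\Pc(t,\om)$ and $\tau\ge t$ is an $\F$--stopping time, then $\P^\tau_w\in\Pc(\tau(w),w)$ for $\P$--a.e.\ $w$.

{\rm(iv)} If moreover $\nu$ is an $\Fc_\tau$--measurable kernel with $\nu_w\in\Pc(\tau(w),w)$ for $\P$--a.e.\ $w$, then $\P\otimes_\tau\nu\in\Pc(t,\om)$.
\end{Assumption}

Conditions (ii)--(iv) are those of \cite{NvH,PTZ}. Condition (iv) is stated in the almost sure form of \cite{NvH}, which is the one used in the proofs of \cite{PTZ}. We write
\[
g^\P_s(y,z):=g(s,X_{\cdot\wedge s},y,z,a^\P_s,b^\P_s),\qquad g^{\P,0}:=g^\P(0,0).
\]
By universal measurability and continuity in $(y,z)$, the field $g^\P$ agrees $ds\otimes\P$--a.e.\ with a predictable one.

\section{Control of nonlinear kernels with semi--analytic data}\label{sec:dpp}

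\subsection{The value function and the dynamic programming principle}
Let $(t,\P)\in\Sc$, let $\tau$ be a stopping time in $[t,T]$, and let $\eta$ be $\Gc_\tau$--measurable. Suppose first that $|\eta|+\int_t^T|g^{\P,0}_s|ds\in\L(\P)$. By Lemma \ref{lem:bsde}, there is a unique $g^\P\1_{[t,\tau]}$--solution in $\D(\P)$ with terminal value $\eta$. We call it $\Yc^\P(\tau,\eta)$.

To deal with general data, we use the truncations
\[
g^n:=g\wedge(n+\ell),\qquad g^{n,m}:=g^n\vee(-m-\ell),\qquad\xi^{n,m}:=(\xi\wedge n)\vee(-m).
\]
They satisfy Assumption \ref{ass:main}(i). Uniformly in $(y,z)$, we have
\begin{equation}\label{eq:trunc}
0\le g-g^n\le(g(\cdot,0,0)-n)^+,\qquad0\le g^{n,m}-g^n\le(g(\cdot,0,0)+m)^- .
\end{equation}
Suppose now only that $\eta^-+\int_t^T(g^{\P,0}_s)^-ds\in\L(\P)$, the value $+\infty$ being allowed for $\eta$. We define $\Yc^\P(\tau,\eta)$ as the increasing limit of the solutions with data $(g^n,\eta\wedge n)$. By \eqref{eq:trunc} and the stability estimate of Lemma \ref{lem:bsde}, this extends the previous definition. The extension is monotone in $\eta$, and
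\begin{equation}\label{eq:mc}
\eta_k\uparrow\eta,\ \eta_1^-\in\L(\P)\quad\Longrightarrow\quad\Yc^\P_s(\tau,\eta_k)\uparrow\Yc^\P_s(\tau,\eta).
\end{equation}
Indeed, this holds for each truncation level $n$ by stability and dominated convergence, and suprema commute. For the same reason, \eqref{eq:mc} still holds if the $k$-th term is computed with the generator $g^k$. We write $\Yc^\P:=\Yc^\P(T,\xi)$ whenever
\begin{equation}\label{eq:low}
\xi^-+\int_t^T(g^{\P,0}_s)^-ds\in\L(\P).
\end{equation}

Let $\Yc^{\P,n,m}$ be the bounded solution with data $(g^{n,m},\xi^{n,m})$. Without any integrability condition, we can define
\[
\Y(t,\P):=\sup_n\inf_m\E^\P\big[\Yc^{\P,n,m}_t\big],\qquad\Yh_t(\om):=\sup_{\P\in\Pc(t,\om)}\Y(t,\P).
\]
Under \eqref{eq:low}, stability and monotone convergence give $\Y(t,\P)=\E^\P[\Yc^\P_t]$. So $\Yh$ is the value function of \cite{PTZ} whenever the latter is defined.

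\begin{Theorem}\label{th:dpp}
The map $(t,\om)\mapsto\Yh_t(\om)=\Yh_t(\om_{\cdot\wedge t})$ is upper semi--analytic. Let $(t,\om)$ be such that \eqref{eq:low} holds for every $\P\in\Pc(t,\om)$, and let $\tau$ be an $\F$--stopping time in $[t,T]$. Then $(\Yh_\tau)^-\in\L(\P)$ for every $\P\in\Pc(t,\om)$, and
\[
\Yh_t(\om)=\sup_{\P\in\Pc(t,\om)}\E^\P\big[\Yc^\P_t(\tau,\Yh_\tau)\big].
\]
\end{Theorem}

\begin{Remark}
As in discrete time \cite{BFO}, lower semi--analytic data cannot be allowed. Let $d=1$ and $g=0$, and let $\Pc(t,\om)$ consist of the Dirac masses on the absolutely continuous continuations of $\om$ after $t$. If $\xi=\1_A(X_{T/2},X_T)$ with $A$ co--analytic, then $\Yh_{T/2}$ is the indicator that $X_{T/2}$ lies in the projection of $A$. Under G\"odel's axiom of constructibility, such a projection can fail to be Lebesgue measurable.
\end{Remark}

\subsection{Proof of Theorem \ref{th:dpp}}

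\subsubsection{Borel minorants of a semi--analytic function}
The next lemma is a parametrised form of the inner regularity of analytic sets. We order $\Nc:=\N^\N$ coordinatewise. A bijection between $\N\times\N$ and $\N$ identifies $\Nc^\N$ with $\Nc$, so that one parameter can serve for countably many functions.

\begin{Lemma}\label{lem:minor}
Let $E$ be Polish and let $\phi:E\to[-c,c]$ be u.s.a. There is a Borel map $(\alpha,e)\mapsto\phi^\alpha(e)\in[-c,\phi(e)]$ on $\Nc\times E$, non--decreasing in $\alpha$, with the following property. For every finite Borel measure $m$ on $E$, there is a non--decreasing sequence $(\alpha_k)$ such that $\phi^{\alpha_k}\uparrow\phi$, $m$--a.e.
\end{Lemma}

\begin{proof}
Let $A=\pi(\Nc)$ be a non--empty analytic set, with $\pi$ continuous, and put $A^\alpha:=\pi(\{\beta:\beta\le\alpha\})$. The set $\{(\alpha,e):e\in A^\alpha\}$ is closed. Indeed, if $\alpha_n\to\alpha$ and $\beta_n\le\alpha_n$, then a subsequence of $(\beta_n)$ converges to some $\beta\le\alpha$. Next, $\pi$ has a universally measurable right inverse on $A$. The image of $m|_A$ under it is tight, and every compact subset of $\Nc$ is bounded above by some $\alpha$. Hence $\sup_\alpha m(A^\alpha)=m(A)$.

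Apply this to the non--empty sets $A_j:=\{\phi>q_j\}$, where $q_j$ runs through the rationals of $[-c,c]$. For $\alpha=(\alpha^j)_j$, put
\[
\phi^\alpha(e):=(-c)\vee\sup\big\{q_j:e\in A_j^{\alpha^j}\big\}.
\]
It remains to choose $\alpha_k^j$, non--decreasing in $k$, with $m(A_j\setminus A_j^{\alpha^j_k})\le2^{-k}$.
\end{proof}

\subsubsection{Measurability with respect to the law}
Without the parameter $\alpha$, the following lemma is essentially in \cite[Section 2.2]{PTZ}. We give a short proof by orthogonal projections.

\begin{Lemma}\label{lem:borel}
Let $(g^\alpha,\xi^\alpha)_{\alpha\in\Nc}$ be data satisfying Assumption \ref{ass:main}{\rm(i)}, jointly Borel in $\alpha$ and the other variables, with $\xi^\alpha$ and $g^\alpha(\cdot,0,0)$ uniformly bounded. If $Y^{\alpha,\P}$ is the corresponding solution, then $(\alpha,t,\P)\mapsto\E^\P[Y_t^{\alpha,\P}]$ is Borel on $\Nc\times\Sc$.
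\end{Lemma}

\begin{proof}
Write $\vartheta=(\alpha,t,\P)$. Call a family $(\varphi^\vartheta)$ of elements of $L^2(\P)$, or of $L^2([t,T]\times\Om,ds\otimes\P)$, Borel if it has representatives which are jointly Borel in $\vartheta$ and the other variables. Inner products of Borel families are Borel in $\vartheta$. If Borel families $\varphi_n$ converge in $L^2$ for each $\vartheta$, their limit is Borel. Indeed, as in \cite[Lemma 3.2]{NN}, the limit is $\limsup_k\varphi_{n_k(\vartheta)}$, where $n_k(\vartheta)$ is the first index after which the terms are $2^{-k}$--close to each other. By the Gram--Schmidt procedure, the projection of a Borel family on the closed span of countably many Borel families is therefore Borel. It is a limit of finite linear combinations of them with Borel coefficients.

The pair $(Y^{\alpha,\P},\nabla Y^{\alpha,\P})$ is the $L^2$ limit of the Picard iterations started at $0$. So it suffices to show that one iteration $(y,z)\mapsto(y',z')$ preserves Borel families. Put $h:=g^{\alpha,\P}(y,z)$, which is a Borel family. Let $r<r'$ range over $\T$, and $A$ over a countable algebra generating $\Fc_r$. Then $y'$ is the projection of $\xi^\alpha+\int_\cdot^Th_sds$ on the closed span of the processes $\1_A\1_{(r,r']}$, and is thus Borel.

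Next, let $\rho_k:=\inf\{s\ge t:\int_t^s{\rm Tr}[a^\P_u]du\ge k\}\wedge T$, and let $(e_i)$ be the canonical basis of $\R^d$. The processes $\1_A\1_{(r,r']\cap(t,\rho_k]}\sigma^\top e_i$ span a dense subspace of the square integrable predictable processes with values in the range of $\sigma^\top$. Their integrals against $W$ are $\1_A$ times increments of $X^c$, so they form Borel families. The variable $\int_t^Tz'\cdot dW$ is the projection of $\xi^\alpha+\int_t^Th_sds$ on the closed span of these integrals. By It\^o's isometry, $z'$ is the limit of the corresponding combinations of the integrands, and is Borel.

We conclude from $\E^\P[Y^{\alpha,\P}_t]=\E^\P[\xi^\alpha+\int_t^Tg_s^{\alpha,\P}(Y_s^{\alpha,\P},\nabla Y_s^{\alpha,\P})ds]$.
\end{proof}

\begin{Proposition}\label{prop:usa}
The function $\Y$ is u.s.a.\ on $\Sc$.
\end{Proposition}

\begin{proof}
Since countable infima and suprema preserve upper semi--analyticity, we may replace the data by $(g^{n,m},\xi^{n,m})$. So assume that $\xi$ and $g(\cdot,0,0)$ are bounded. Let $(y_j,z_j)_{j\ge0}$ be dense in $\R\times\R^d$, with $(y_0,z_0)=0$, and write $e=(s,\om,a,b)$. Apply Lemma \ref{lem:minor} to $\xi$ and to the bounded functions $\phi_j(e):=g(e,y_j,z_j)$, and set
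\[
g^\alpha(e,y,z):=\sup_j\big\{\phi^\alpha_j(e)-\ell(y-y_j,z-z_j)\big\}.
\]
The data $(g^\alpha,\xi^\alpha)$ satisfy the conditions of Lemma \ref{lem:borel}, and lie below $(g,\xi)$. By comparison, $\E^\P[Y_t^{\alpha,\P}]\le\Y(t,\P)$.

Fix $(t,\P)$. We use the measure $\P$ for $\xi$, and the image of $ds\otimes\P$ under $(s,\om)\mapsto(s,\om_{\cdot\wedge s},a_s^\P,b_s^\P)$ for the $\phi_j$. This gives a sequence $(\alpha_k)$ such that $\xi^{\alpha_k}\uparrow\xi$, $\P$--a.s., and $g^{\alpha_k,\P}\uparrow g^\P$ for all $(y,z)$, $ds\otimes\P$--a.e. The difference $(g^\P-g^{\alpha_k,\P})(\Yc^\P,\nabla\Yc^\P)$ is dominated by a constant plus $2\ell(\Yc^\P,\nabla\Yc^\P)$, so it tends to $0$ in $L^2(ds\otimes\P)$. By stability,
\[
\Y(t,\P)=\sup_{\alpha\in\Nc}\E^\P\big[Y^{\alpha,\P}_t\big].
\]
The right--hand side is u.s.a.\ by Lemma \ref{lem:borel}.
\end{proof}

\subsubsection{End of the proof}
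Let $(t,\P)\in\Sc$ satisfy \eqref{eq:low}, and let $\tau\ge t$ be an $\F$--stopping time. We record three properties of the BSDE.

First, if $\tau>t$ a.s., then
\begin{equation}\label{eq:flow}
\Yc^\P_s=\Yc^\P_s\big(\tau,\E^\P[\Yc^\P_\tau|\Fc_\tau]\big)\quad\text{on }\{s<\tau\}.
\end{equation}
For the data $(g^n,\xi\wedge n)$ this follows from uniqueness and Lemma \ref{lem:bsde}(iv). The general case follows from \eqref{eq:mc}, in the version where the generator varies too.

Second, the BSDE is \emph{local}. If $\P'=\P$ on $\Fc_\tau$, then $X_{\cdot\wedge\tau}$ has the same law, and hence the same characteristics, under both measures. So $\Yc^{\P'}(\tau,\eta)=\Yc^\P(\tau,\eta)$ before $\tau$, when $\eta$ is measurable for the universal completion of $\Fc_\tau$.

Third, as in \cite[Lemma 3.1]{PTZ},
\begin{equation}\label{eq:cond}
\Y(\tau(w),\P^\tau_w)=\E^\P[\Yc^\P_\tau|\Fc_\tau](w)\quad\text{for $\P$--a.e.\ }w.
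\end{equation}
By monotone convergence, it suffices to check this for the data $(g^{n,m},\xi^{n,m})$. The previous proof provides Borel data which agree with them $\P$--a.s.\ and $ds\otimes\P$--a.e., hence also under almost every $\P^\tau_w$. Choose an $\F_+$--adapted version of the bounded solution $Y$, and an $\F$--predictable version of $\nabla Y$. The characteristics of $X$ and the equation for $Y$ are expressed by the local martingale property of
\[
X^c,\qquad X^c(X^c)^\top-\int a^\P ds,\qquad N:=Y+\int g^\P(Y,\nabla Y)ds,\qquad NX^c-\int\sigma\nabla Yds .
\]
For a.e.\ $w$, these properties hold on $[\tau(w),T]$ under $\P^\tau_w$, by \cite[Theorem 1.2.10]{SV}. So $Y$ is also the bounded solution under $\P^\tau_w$, which gives \eqref{eq:cond}.

\begin{Lemma}\label{lem:paste}
Let $(t,\om)$ and $\tau$ be as in Theorem \ref{th:dpp}, and let $\P\in\Pc(t,\om)$.

{\rm(i)} $\E^\P[\Yc^\P_\tau|\Fc_\tau]\le\Yh_\tau$, $\P$--a.s.

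{\rm(ii)} Suppose that $\tau>t$ a.s., and put $\Yh^k_\tau:=(\Yh_\tau-1/k)\wedge k$. There are $\P^k\in\Pc(t,\om)$, equal to $\P$ on $\Fc_\tau$, such that $\P$--a.s.
\[
\Yh^k_\tau\le\E^{\P^k}\big[\Yc_\tau^{\P^k}\big|\Fc_\tau\big]\le\Yh_\tau,\qquad\text{and}\qquad
\Yc^{\P^k}_s\ge\Yc^\P_s(\tau,\Yh^k_\tau)\uparrow\Yc^\P_s(\tau,\Yh_\tau)\ \text{ on }\{s<\tau\}.
\]
\end{Lemma}

\begin{proof}
Item (i) follows from \eqref{eq:cond} and Assumption \ref{ass:main}(iii). It implies that $(\Yh_\tau)^-\in\L(\P)$, by Lemma \ref{lem:bsde}(iv) applied to the solution with data $(g^1,\xi\wedge1)$.

For (ii), Proposition \ref{prop:usa} allows us to apply \eqref{eq:sel} to $\Y$ on the graph of $\Pc$. Compose the selector with $w\mapsto(\tau(w),w_{\cdot\wedge\tau(w)})$, and modify it on a $\P$--null set to obtain an $\Fc_\tau$--measurable kernel $\nu^k$. Then $\P^k:=\P\otimes_\tau\nu^k$ belongs to $\Pc(t,\om)$, and $\nu^k$ is its conditional distribution given $\Fc_\tau$. The first pair of inequalities is \eqref{eq:cond} under $\P^k$. The remaining claim follows from \eqref{eq:flow} under $\P^k$, monotonicity, locality and \eqref{eq:mc}.
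\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dpp}]
The function $\Yh$ is u.s.a.\ by Proposition \ref{prop:usa} and Assumption \ref{ass:main}(ii). The event $\{\tau=t\}$ belongs to $\Fc_t$. Hence either $\tau=t$ a.s.\ under all $\P\in\Pc(t,\om)$, and there is nothing to prove, or $\tau>t$ a.s.\ under all of them. In the latter case, \eqref{eq:flow} and Lemma \ref{lem:paste}(i) give $\Yc^\P_t\le\Yc^\P_t(\tau,\Yh_\tau)$. Conversely, Lemma \ref{lem:paste}(ii) gives
\[
\Yh_t(\om)\ge\E^{\P^k}\big[\Yc_t^{\P^k}\big]\ge\E^\P\big[\Yc^\P_t(\tau,\Yh^k_\tau)\big]\uparrow\E^\P\big[\Yc^\P_t(\tau,\Yh_\tau)\big].\qedhere
\]
\end{proof}

\section{Regularisation of the value function and super--solutions}\label{sec:reg}

From now on the initial time is $0$. We suppose that each BSDE is well posed, without any uniformity in $\P$.

\begin{Assumption}\label{ass:each}
For every $\P\in\Pc_0$, we have $D^\P:=|\xi|+\int_0^T|g^{\P,0}_s|ds\in\L(\P)$.
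\end{Assumption}

A set is polar if it is null under all $\P\in\Pc_0$, and q.s.\ means outside a polar set. Let $\Fc_r^\P$ be the completion of $\Fc_r$ for the restriction of $\P$ to $\Fc_r$. Let $\F^{\Pc_0+}$ be the filtration generated at time $s$ by $\bigcap_{r>s}\bigcap_{\P\in\Pc_0}\Fc_r^\P$ and the polar sets, with $\Fc_r:=\Fc_T$ for $r>T$. Thus, if $\P,\P'\in\Pc_0$ agree on $\Fc_r$, an $\F^{\Pc_0+}$--adapted process has a common $\Fc_r$--measurable version under $\P$ and $\P'$ before time $r$. We also set
\[
\Pc_0(t,\P):=\{\P'\in\Pc_0:\P'=\P\text{ on }\Fc_{t+}\}.
\]

\begin{Definition}
A super--solution of the {\rm 2BSDE} is an $\F^{\Pc_0+}$--adapted c\`adl\`ag process $Y$ with $Y_T=\xi$ q.s., such that, under every $\P\in\Pc_0$, $Y$ is a $g^\P$--super--solution and $Y^-\in\D(\P)$.
\end{Definition}

For such a process, $[Y,X]$ can be computed pathwise \cite{Kar}. Hence, as in \cite{PTZ}, the single predictable process $Z:=\widehat a^\oplus d[Y,X]/ds$ satisfies \eqref{eq:dyn} under every $\P\in\Pc_0$. The other two components are denoted by $M^\P$ and $K^\P$. All three are determined by $Y$.

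Define $\Yh^+_t:=\limsup_{\T\ni r\downarrow t,\,r>t}\Yh_r$ for $t<T$, and $\Yh^+_T:=\xi$.

\begin{Theorem}\label{th:super}
Let Assumption \ref{ass:each} hold. There is a super--solution $Y$ with $\sup_{\P\in\Pc_0}\E^\P[Y_0]<\infty$ if and only if $\Yh_0<\infty$. In that case the $\limsup$ above is q.s.\ a limit for all $t$, and $\Yh^+$ is, up to a polar set, the smallest super--solution. Moreover, for $\P\in\Pc_0$ and $t<T$,
\begin{equation}\label{eq:rep}
\Yh^+_t=\esup_{\P'\in\Pc_0(t,\P)}\Yc_t^{\P'},\quad\P\text{--a.s.},
\end{equation}
and there are $r_k>t$ and $\P_k\in\Pc_0$ such that
\begin{equation}\label{eq:approx}
\P_k=\P\text{ on }\Fc_{r_k},\qquad\Yc_t^{\P_k}\longrightarrow\Yh^+_t\text{ in $\P$--probability}.
\end{equation}
\end{Theorem}

\begin{proof}
By comparison, any super--solution dominates $\Yc^\P$ under $\P$. This proves the necessity of $\Yh_0<\infty$. Assume now that $\Yh_0<\infty$, and fix $\P\in\Pc_0$.

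(i) We first reduce to bounded processes. Put
\[
\tilde g(y,z):=g^\P(\Yc^\P+y,\nabla\Yc^\P+z)-g^\P(\Yc^\P,\nabla\Yc^\P).
\]
This is a generator with $\tilde g^0=0$, and we write $\Yt$ for its solutions. For $r\in\T$, let
\[
\delta_r:=\Yh_r-\E^\P[\Yc^\P_r|\Fc_r]\ge0,\qquad u^n_r:=\delta_r\wedge ne^{\mu(T-r)} .
\]
We have $\delta_0<\infty$ and $\delta_T=0$. For $r<r'$ in $\T$, apply Lemma \ref{lem:paste}(i) at time $r$ to the measures given by Lemma \ref{lem:paste}(ii) at time $r'$. In the limit we get $\Yh_r\ge\E^\P[\Yc^\P_r(r',\Yh_{r'})|\Fc_r]$. By monotonicity and Lemma \ref{lem:bsde}(iv), for every $s<r'$,
\begin{equation}\label{eq:shift}
\Yc^\P_s(r',\Yh_{r'})\ge\Yc^\P_s(r',\Yc^\P_{r'}+u^n_{r'})=\Yc^\P_s+\Yt_s(r',u^n_{r'}).
\end{equation}
Since $ne^{\mu(T-s)}$ is a $\tilde g$--super--solution, it dominates $\Yt_s(r',u^n_{r'})$. Altogether,
\[
u^n_r\ge\E^\P\big[\Yt_r(r',u^n_{r'})\big|\Fc_r\big].
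\]
By Lemma \ref{lem:dm}, the right limits of $u^n$ form a bounded $\tilde g$--super--solution $U^n\ge0$, with $\E^\P[U^n_0]\le\delta_0$.

(ii) We next remove the truncation from the paths. By Lemma \ref{lem:lin}, $\Gamma U^n$ is a super--martingale under some $\Q\in\Qc(\P)$, with $e^{-\mu T}\le\Gamma\le e^{\mu T}$. Hence $\Q((U^n)^*\ge n)\le C\delta_0/n$. By \eqref{eq:equiv}, $\P((U^n)^*\ge n)\to0$. On the event $\{(U^n)^*<n\}$, the right limits of $\delta$ exist and equal $U^n$. So $\delta$ has a.s.\ right limits, which form a c\`adl\`ag process $U$, with $U_T:=0$ and $U^n=U\wedge ne^{\mu(T-\cdot)}$.

For $r>0$ we have $\E^\P[\Yc^\P_r|\Fc_r]=\Yc^\P_{r-}$, because $\Yc^\P$ is a local martingale plus a continuous process. Therefore $\Yh$ has right limits along $\T$, and
\[
\Yh^+=\Yc^\P+U,\quad\P\text{--a.s.}
\]

(iii) We now obtain the decomposition. Let $\tau_n:=\inf\{s:U_s\ge n\}\wedge T$. For $m\ge n$ we have $U=U^m$ on $[0,\tau_n)$. So $U$ is a semi--martingale, and $\nabla U=\nabla U^m$ on $[0,\tau_n]$. Put
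\[
\rho_n:=\tau_n\wedge\inf\Big\{s:\int_0^s|\tilde g_r(U_r,\nabla U_r)|dr\ge n\Big\}.
\]
For $m\ge n$, the process $U^m+\int_0^\cdot\tilde g_r(U_r,\nabla U_r)dr$, stopped at $\rho_n$, is a bounded super--martingale with initial mean at most $\delta_0$. These processes increase with $m$, so their limit is a super--martingale. Since $\rho_n=T$ for large $n$, a.s., the Doob--Meyer theorem shows that $U$ is a $\tilde g$--super--solution. Thus $\Yh^+$ is a $g^\P$--super--solution above $\Yc^\P$, and $\E^\P[\Yh^+_0]\le\Yh_0$. As $\P$ is arbitrary, $\Yh^+$ is a super--solution of the 2BSDE, once it is set to $0$ on the polar set where it is not c\`adl\`ag.

(iv) Let $t<T$ and $\P'\in\Pc_0(t,\P)$. Each $\Yh_r$ is measurable for the completion of $\Fc_r$ under $(\P+\P')/2$. So $\Yh_t^+$ has an $\Fc_{t+}$--measurable version common to $\P$ and $\P'$. The inequality $\Yh^+_t\ge\Yc_t^{\P'}$, which holds $\P'$--a.s., therefore holds $\P$--a.s.

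Conversely, let $r>t$ be in $\T$, and let $\P^k$ be given by Lemma \ref{lem:paste}(ii) at time $r$. By \eqref{eq:shift},
\[
\liminf_k\Yc_t^{\P^k}\ge\Yc^\P_t+\Yt_t(r,u^n_r).
\]
By Lemma \ref{lem:dm}, the last term converges in $L^1$ to $U^n_t$ as $r\downarrow t$. Since $U^n_t\uparrow U_t$, a diagonal argument gives \eqref{eq:approx}, and \eqref{eq:rep} follows.

Finally, any super--solution $Y$ satisfies $Y_t\ge\Yc_t^{\P_k}$, $\P_k$--a.s., and hence $\P$--a.s. Letting $k\to\infty$ gives $Y_t\ge\Yh_t^+$.
\end{proof}

\section{Application to second order BSDEs}\label{sec:2bsde}

\begin{Assumption}\label{ass:ui}
$\displaystyle\lim_{n\to\infty}\sup_{\P\in\Pc_0}\|(D^\P-n)^+\|_\P=0$.
\end{Assumption}

This holds if $\sup_{\P}\E^\P[(D^\P)^p]<\infty$ for some $p>1$. In particular, it follows from \cite[Assumption 1.1(ii)]{PTZ} alone. It is also implied by the integrability condition of \cite{RTY}. By Lemma \ref{lem:bsde}(i), it implies that $\Yh_0<\infty$.

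\subsection{Definition and main result}
Let $\D(\Pc_0)$ be the space of $\F^{\Pc_0+}$--adapted c\`adl\`ag processes $Y$ such that
\[
\lim_{n\to\infty}\sup_{\P\in\Pc_0}\sup_\tau\|(|Y_\tau|-n)^+\|_\P=0 .
\]

\begin{Definition}
A solution of the {\rm 2BSDE} is a super--solution $Y\in\D(\Pc_0)$, together with its components $(Z,(M^\P),(K^\P))$, such that for all $\P\in\Pc_0$ and $t\in[0,T]$,
\begin{equation}\label{eq:min}
\einf_{\P'\in\Pc_0(t,\P)}\E^{\P'}\big[K_T^{\P'}-K_t^{\P'}\big|\Fc_{t+}\big]=0,\quad\P\text{--a.s.}
\end{equation}
\end{Definition}

Condition \eqref{eq:min} is the minimality condition of \cite[Definition 4.1]{PTZ}, written with increments. A solution in the $L^p$ sense of that paper is a solution in our sense.

\begin{Theorem}\label{th:main}
Under Assumption \ref{ass:ui}, the {\rm 2BSDE} has a unique solution. Its first component is $\Yh^+$, and $\sup_{\P\in\Pc_0}\E^\P[K_T^\P]<\infty$.
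\end{Theorem}

If a solution exists, then $\xi=Y_T$ is uniformly integrable in the sense of Assumption \ref{ass:ui}. Hence, when $\int_0^T|g^{\P,0}_s|ds$ has this property, the assumption is also necessary.

\subsection{Uniqueness}
The following lemma relates the size of $K^\P$ to the distance between $Y$ and $\Yc^\P$.

\begin{Lemma}\label{lem:gap}
Let Assumption \ref{ass:ui} hold, and let $Y\in\D(\Pc_0)$ be a super--solution. Then $\sup_\P\E^\P[K_T^\P]<\infty$. Moreover, for $t<T$ and any sequence $(\P_k)$ in $\Pc_0$,

{\rm(i)} if $\E^{\P_k}[(Y_t-\Yc_t^{\P_k})\wedge1]\to0$, then $\E^{\P_k}[K_T^{\P_k}-K_t^{\P_k}]\to0$;

{\rm(ii)} if $\E^{\P_k}[(K_T^{\P_k}-K_t^{\P_k})\wedge1]\to0$, then $\E^{\P_k}[Y_t-\Yc_t^{\P_k}]\to0$.
\end{Lemma}

\begin{proof}
For $\P\in\Pc_0$, put $U:=Y-\Yc^\P\ge0$. This is a super--solution for the generator $\tilde g$ of the previous proof, with non--decreasing part $K:=K^\P$, and $U_T=0$. By Lemma \ref{lem:bsde}(i) and \eqref{eq:jensen},
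\[
\varpi(n):=\sup_{\P\in\Pc_0}\sup_\tau\|(U_\tau-n)^+\|_\P\longrightarrow0 .
\]
The first claim then follows from Lemma \ref{lem:K}. By Lemma \ref{lem:lin}, $\Gamma U+\int_t^\cdot\Gamma dK$ is a local martingale on $[t,T]$ under some $\Q\in\Qc(\P)$, with $\Gamma_t=1$ and $\Q=\P$ on $\Gc_t$.

(i) Let $A:=\{\sup_{s\ge t}U_s>\eps\}$. The maximal inequality for the super--martingale $\Gamma U\ge0$ gives $\Q(A)\le\E^\P[1\wedge(e^{\mu T}U_t/\eps)]$. Using \eqref{eq:equiv} twice,
\[
\sup_{\tau\ge t}\|U_\tau\|_\P\le\eps+Cn\,\Q(A)^{1/4}+\varpi(n).
\]
Take $\P=\P_k$, and let successively $k\to\infty$, $n\to\infty$ and $\eps\to0$. We conclude by Lemma \ref{lem:K}.

(ii) The time $\rho:=\inf\{s\in[t,T]:K_s-K_t\ge\eps\}$, with $\inf\emptyset=\infty$, is predictable and larger than $t$. Let $\rho_j\ge t$ announce it. Stopped at $\rho_j\wedge T$, the local martingale above is of class (D) under $\Q$. Since $U_T=0$,
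\[
\E^\P[U_t]\le e^{\mu T}\big(\eps+\E^\Q[U_{\rho_j\wedge T}]\big)\le e^{\mu T}\big(\eps+n\,\Q(\rho_j<T)+\varpi(n)\big).
\]
Moreover, $\lim_j\Q(\rho_j<T)\le\Q(K_T-K_t\ge\eps)\le C\,\P(K_T-K_t\ge\eps)^{1/2}$. We conclude as in (i).
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{th:main}]
Let $Y$ be a solution. By Theorem \ref{th:super}, $Y\ge\Yh^+$. Fix $\P\in\Pc_0$, $t<T$ and $\eps>0$. By \eqref{eq:min}, there are $\P_1,\dots,\P_m\in\Pc_0(t,\P)$ and disjoint sets $A_1,\dots,A_m\in\Fc_{t+}$ such that
\[
\P\Big(\bigcup_iA_i\Big)>1-\eps,\qquad\E^{\P_i}\big[K_T^{\P_i}-K_t^{\P_i}\big|\Fc_{t+}\big]\le\eps\text{ on }A_i .
\]
Assumption \ref{ass:main}(iv) does not allow us to paste along sets of $\Fc_{t+}$. We paste instead at a time $r\in(t,T)$.

Let $\psi^r_i$ be the density of $\P$ with respect to $(\P+\P_i)/2$ on $\Fc_r$. Since $\P=\P_i$ on $\Fc_{t+}$, backward martingale convergence gives $\psi^r_i\to1$ in probability as $r\downarrow t$. Put $B_i:=A_i\cap\{|\psi_i^r-1|\le1/3\}\in\Fc_r$, so that $\P(A_i\setminus B_i)\to0$. On $B_i$, the restrictions of $\P$ and $\P_i$ to $\Fc_r$ are equivalent, with a density in $[1/2,2]$.

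Let $\P^r$ be the concatenation of $\P$ at time $r$ with the conditional distribution of $\P_i$ on $B_i$, and with that of $\P$ elsewhere. Then $\P^r\in\Pc_0$ and $\P^r=\P$ on $\Fc_r$. Hence $K^{\P^r}=K^\P$ on $[0,r)$. On $B_i$, the measure $\P^r$ has an $\Fc_r$--measurable density in $[1/2,2]$ with respect to $\P_i$. As this density is known at time $r-$, it changes neither the characteristics of $X$ nor the decomposition of $Y$ on $[r,T]$. Thus, on $B_i$,
\[
K_T^{\P^r}-K_{r-}^{\P^r}=K_T^{\P_i}-K_{r-}^{\P_i}\le K_T^{\P_i}-K_t^{\P_i}.
\]
For $r$ close to $t$, it follows that
\[
\E^{\P^r}\big[(K_T^{\P^r}-K_t^{\P^r})\wedge1\big]\le\E^\P\big[(K^\P_{r-}-K^\P_t)\wedge1\big]+2\eps+1-\P\Big(\bigcup_iB_i\Big)\le4\eps .
\]
On the other hand, $\E^\P[Y_t-\Yh^+_t]=\E^{\P^r}[Y_t-\Yh^+_t]\le\E^{\P^r}[Y_t-\Yc_t^{\P^r}]$. Letting $\eps\to0$, Lemma \ref{lem:gap}(ii) gives $Y_t=\Yh^+_t$, $\P$--a.s. By right--continuity, $Y=\Yh^+$ q.s.
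\end{proof}

\subsection{A priori estimates}
We first bound $\Yh^+$ at stopping times. No integrability is lost at this stage.

\begin{Lemma}\label{lem:stop}
Let Assumption \ref{ass:each} hold, with $\Yh_0<\infty$. Let $\Phi:\R_+\to\R_+$ be convex and non--decreasing. For every $\kappa>1$ there is a constant $C_\kappa$ such that, for all $\P\in\Pc_0$ and all stopping times $\tau$,
\begin{align}
\big\|\Phi(e^{-\mu T}|\Yh^+_\tau|)\big\|_\P&\le\sup_{\P'\in\Pc_0}\big\|\Phi(D^{\P'})\big\|_{\P'},\label{eq:stop1}\\
\E^\P\big[\Phi(|\Yh^+_\tau|^\kappa/C_\kappa)\big]&\le\sup_{\P'\in\Pc_0}\E^{\P'}\big[\Phi((D^{\P'})^\kappa)\big].\label{eq:stop2}
\end{align}
\end{Lemma}

\begin{proof}
Almost surely, $\tau$ is the decreasing limit of $\F$--stopping times with finitely many values in $\T\setminus\{0\}$, which exceed $\tau$ on $\{\tau<T\}$. By Fatou's lemma, it suffices to bound $\Yh_\tau$ for $\tau$ of this type. By Lemma \ref{lem:paste}(ii), $\eta_k:=\E^{\P^k}[\Yc_\tau^{\P^k}|\Fc_\tau]$ converges to $\Yh_\tau$, $\P$--a.s.

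Let $\Q\in\Qc(\P)$ have density process $\Lambda$. The variable $\Lambda_\tau$ has an $\Fc_\tau$--measurable version, which is also the density of an element of $\Qc(\P^k)$. By Jensen's inequality, Lemma \ref{lem:bsde}(i) and \eqref{eq:jensen},
\[
\E^\Q\big[\Phi(e^{-\mu T}|\eta_k|)\big]\le\E^{\P^k}\big[\Lambda_\tau\Phi(e^{-\mu T}|\Yc_\tau^{\P^k}|)\big]\le\big\|\Phi(D^{\P^k})\big\|_{\P^k}.
\]
Fatou's lemma gives \eqref{eq:stop1}. Next, Lemma \ref{lem:bsde}(i) and H\"older's inequality give $|\Yc_\tau^{\P^k}|^\kappa\le C_\kappa\E^{\P^k}[(D^{\P^k})^\kappa|\Gc_\tau]$. The same argument with $\Q=\P$ then gives \eqref{eq:stop2}.
\end{proof}

For $Y=\Yh^+$ and its components, define
\[
\Theta^\P:=Y^*+\Big(\int_0^T\|\sigma_s^\top Z_s\|^2ds\Big)^{1/2}+[M^\P]_T^{1/2}+K_T^\P,
\]
and the two tail functions
\[
F_D(x):=\sup_{\P\in\Pc_0}\P(D^\P>x),\qquad F_\Theta(x):=\sup_{\P\in\Pc_0}\P(\Theta^\P>x).
\]

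\begin{Theorem}\label{th:est}
Let Assumption \ref{ass:ui} hold. For $1<\kappa<q$ and $\lambda>0$,
\begin{equation}\label{eq:tail}
F_\Theta(\lambda)\le C\int_0^\infty\min\big\{(x/\lambda)^\kappa,(x/\lambda)^q\big\}F_D(x)\frac{dx}x .
\end{equation}
Consequently, for every $p>1$,
\begin{align}
\sup_{\lambda>0}\lambda^pF_\Theta(\lambda)&\le C\sup_{x>0}x^pF_D(x)\le C\sup_{\P\in\Pc_0}\E^\P[(D^\P)^p],\label{eq:weak}\\
\sup_{\P\in\Pc_0}\E^\P[(\Theta^\P)^p]&\le p\int_0^\infty\lambda^{p-1}F_\Theta(\lambda)d\lambda\le C\int_0^\infty x^{p-1}F_D(x)dx.\label{eq:strong}
\end{align}
In particular, $\sup_\P\E^\P[(\Theta^\P)^p]<\infty$ if $\sup_\P\E^\P[\Psi(D^\P)]<\infty$ for an increasing function $\Psi\ge0$ such that $\int^\infty x^{p-1}\Psi(x)^{-1}dx<\infty$. An example is $\Psi(x)=x^p\log^{1+\eps}(e+x)$.
\end{Theorem}

\begin{proof}
Let $\Phi(0)=0$ and $\Phi'(x)=x^{-1}\min\{(x/\lambda)^\kappa,(x/\lambda)^q\}$. Then $\Phi$ is convex, $\Phi(\lambda)=1/q$, $x\Phi'(x)\le q\Phi(x)$, and $\Phi'(x)x^{1-\kappa}$ is non--decreasing. By Markov's inequality and Lemma \ref{lem:Phi},
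\[
\P(\Theta^\P>\lambda)\le C\,\E^\P[\Phi(Y^*)]+C\,\E^\P[\Phi(D^\P)].
\]
The last expectation is at most $\int_0^\infty\Phi'F_Ddx$.

For the other one, fix $\kappa'\in(1,\kappa)$ and put $C_1:=(2C_{\kappa'})^{1/\kappa'}$. Apply \eqref{eq:stop2} with the exponent $\kappa'$ and the function $(\cdot-u^{\kappa'})^+$, at the first time when $|Y|$ exceeds $C_1u$. This gives
\[
u^{\kappa'}\P(Y^*>C_1u)\le\kappa'\int_u^\infty x^{\kappa'-1}F_D(x)dx .
\]
The monotonicity of $\Phi'(x)x^{1-\kappa}$ gives $\int_0^x\Phi'(u)u^{-\kappa'}du\le\Phi'(x)x^{1-\kappa'}/(\kappa-\kappa')$. By Fubini's theorem,
\[
\E^\P[\Phi(Y^*/C_1)]=\int_0^\infty\Phi'(u)\P(Y^*>C_1u)du\le\frac{\kappa'}{\kappa-\kappa'}\int_0^\infty\Phi'(x)F_D(x)dx .
\]
As $\Phi(cx)\le c^q\Phi(x)$ for $c\ge1$, this proves \eqref{eq:tail}.

Choose now $\kappa<p<q$. Inserting the bound $F_D(x)\le x^{-p}\sup_uu^pF_D(u)$ in \eqref{eq:tail} gives \eqref{eq:weak}. Integrating \eqref{eq:tail} against $\lambda^{p-1}d\lambda$ gives \eqref{eq:strong}. The last claim follows from Markov's inequality for $\Psi(D^\P)$.
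\end{proof}

\subsection{Existence}
By Theorem \ref{th:super}, $\Yh^+$ is a super--solution. It belongs to $\D(\Pc_0)$ by \eqref{eq:stop1} with $\Phi(x)=(x-n)^+$. Let $\P\in\Pc_0$ and $t<T$, and let $(\P_k)$ be as in \eqref{eq:approx}. Then $\P_k\in\Pc_0(t,\P)$, and Lemma \ref{lem:gap}(i) gives
\[
\E^\P\Big[\E^{\P_k}\big[K_T^{\P_k}-K_t^{\P_k}\big|\Fc_{t+}\big]\Big]=\E^{\P_k}\big[K_T^{\P_k}-K_t^{\P_k}\big]\longrightarrow0 .
\]
This proves \eqref{eq:min}. The bound on $K^\P$ is in Lemma \ref{lem:gap}, and the proof of Theorem \ref{th:main} is complete.\qed

\section{Doob's inequality and optimality of the conditions}\label{sec:doob}

We now take $d=1$, $g=0$ and $\mu=L=0$, and fix $0<\underline a<\overline a$. Let $\Pc(t,\om)$ be the set of laws under which $X=\om$ on $[0,t]$, and $X$ is afterwards a martingale with $d\langle X\rangle/ds\in[\underline a,\overline a]$. This family satisfies Assumption \ref{ass:main}(ii)--(iv), see \cite{NvH}, and it represents the $G$--expectation \cite{DHP}. We write $\widehat\E:=\sup_{\P\in\Pc_0}\E^\P$.

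Let $\Pb$ be the law with $d\langle X\rangle=\overline a\,ds$. Let $\Pb_r$ be the law with $d\langle X\rangle=\overline a\,ds$ before time $r$ and $d\langle X\rangle=\underline a\,ds$ afterwards. The examples below imitate an American option, which the controller exercises by lowering the volatility.

\begin{Theorem}\label{th:doob}
Let $\Psi$ be a convex increasing bijection of $\R_+$. If $\xi$ is u.s.a.\ and $\widehat\E[\Psi(|\xi|)]\le1$, then $Y:=\Yh^+$ satisfies
\begin{equation}\label{eq:sharp}
\P(Y^*\ge\lambda)\le1\wedge\frac1{\Psi(\lambda)},\qquad\lambda>0,\ \P\in\Pc_0 .
\end{equation}
Moreover, there is a Borel $\xi\ge0$ with $\widehat\E[\Psi(\xi)]\le1$ for which equality holds under $\Pb$, for every $\lambda>0$.
\end{Theorem}

\begin{proof}
For $\lambda'<\lambda$, apply \eqref{eq:stop1} at the first time when $|Y|$ exceeds $\lambda'$. Letting $\lambda'\uparrow\lambda$ gives \eqref{eq:sharp}.

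For the example, define pathwise, for $s<T$,
\[
I_s:=\frac{X_s}{T-s}-\int_0^s\frac{X_u}{(T-u)^2}du,\qquad S_s:=\exp\Big(I_s-\frac{\overline a}2\int_0^s\frac{du}{(T-u)^2}\Big),
\]
and set $S_T:=0$. We have $dI_s=(T-s)^{-1}dX_s$. Hence $S$ is a non--negative super--martingale under every $\P\in\Pc_0$. Under $\Pb$, it is a continuous local martingale which starts at $1$ and tends to $0$ at time $T$. By optional stopping, $\Pb(S^*\ge x)=1\wedge(1/x)$. Put $\varphi:=\Psi^{-1}$, which is concave and increasing, and
\[
\theta:=\inf\{r\in\T:\langle X\rangle_r<\overline ar\}\wedge T,\qquad\xi:=\varphi(S_\theta),
\]
where $\langle X\rangle$ is an $\F$--adapted pathwise version of the quadratic variation. As $\theta$ is an $\F_+$--stopping time, $\widehat\E[\Psi(\xi)]=\widehat\E[S_\theta]\le1$.

Let $r\in\T\cap(0,T)$. Under $\Pb_r$ we have $\theta=r$. So Lemma \ref{lem:paste}(i) gives $\Yh_r\ge\varphi(S_r)$, $\Pb_r$--a.s., and hence $\Pb$--a.s. Conversely, if $\P'\in\Pc_0$ agrees with $\Pb$ on $\Fc_r$, then $\theta\ge r$, $\P'$--a.s. By Jensen's inequality, $\E^{\P'}[\xi|\Fc_r]\le\varphi(S_r)$. Lemma \ref{lem:paste}(ii) then gives $\Yh_r\le\varphi(S_r)$, $\Pb$--a.s. Therefore $Y=\varphi(S)$ under $\Pb$, and $\Pb(Y^*\ge\lambda)=\Pb(S^*\ge\Psi(\lambda))=1\wedge(1/\Psi(\lambda))$.
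\end{proof}

\begin{Corollary}
Let $p>1$.

{\rm(i)} The condition $\widehat\E[\Psi(|\xi|)]<\infty$ implies $\widehat\E[(Y^*)^p]<\infty$ for all $\xi$ if and only if $\int^\infty x^{p-1}\Psi(x)^{-1}dx<\infty$. For $0<q<p$, we have
\[
\widehat\E[(Y^*)^q]\le\frac p{p-q}\,\widehat\E[|\xi|^p]^{q/p},
\]
and the constant is the best possible.

{\rm(ii)} There is a Borel $\xi$ satisfying \cite[Assumption 1.1]{PTZ} with exponent $p$, for which none of $Y^*$, $(\int_0^TZ_s^2ds)^{1/2}$ and $K_T^{\Pb}$ belongs to $L^p(\Pb)$. So the {\rm 2BSDE} has no solution in the $L^p$ spaces of \cite[Theorem 4.1]{PTZ}.

{\rm(iii)} There is a Borel $\xi\ge0$ with $\widehat\E[\xi]\le1$ for which no super--solution is of class {\rm(D)} under $\Pb$. So uniform integrability cannot be replaced by boundedness in Theorem \ref{th:main}.
\end{Corollary}

\begin{proof}
(i) Multiply $\Psi$ by a constant if necessary, and integrate \eqref{eq:sharp} and its equality case.

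(ii) Take the example with $\Psi(x)=x^p$. For $t<T$ and $\P\in\Pc(t,\om)$, optional stopping gives $\E^\P[\xi^p]\le\max_{s\le t}S_s(\om)$. So the integrability condition of \cite[Assumption 1.1]{PTZ} holds at every $(t,\om)$. By Theorem \ref{th:doob}, $Y^*\notin L^p(\Pb)$. Under $\Pb$ the filtration is Brownian, so $M^{\Pb}=0$. Moreover $Y$ is of class (D) and $Y_T=0$. Hence
\[
0\le Y_s\le1+\int_0^sZ_udX_u,\qquad Y_s\le\E^{\Pb}\big[K_T^{\Pb}\big|\Gc_s\big].
\]
The other two claims follow from the Burkholder--Davis--Gundy and Doob inequalities under $\Pb$.

(iii) Take the example with $\Psi(x)=x$. By Theorem \ref{th:super}, every super--solution dominates $S$ under $\Pb$. This local martingale is not of class (D), since $S_0=1$ and $S_T=0$.
\end{proof}

The variable $\xi$ above is irregular, but this is not the cause of the failure. Let $L^p_G$ be the closure of the bounded Lipschitz cylinder functions for the norm $\widehat\E[|\cdot|^p]^{1/p}$, and let $\widehat\E_r$ be the conditional $G$--expectation. We use two known facts. By \cite{DHP}, a quasi--continuous variable with a finite $\widehat\E$--moment of order larger than $p$ belongs to $L^p_G$. By \cite[Section 3]{STZ11}, if $\xi\in L^1_G$, then $\widehat\E_r[\xi]$ is $\P$--a.s.\ the essential supremum of $\E^{\P'}[\xi|\Fc_r]$ over the $\P'\in\Pc_0$ which agree with $\P$ on $\Fc_r$.

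\begin{Proposition}
For every $p>1$, there is $\xi\ge0$ in $L^p_G$ such that $\sup_{r\in\T}\widehat\E_r[\xi]\notin L^p(\Pb)$.
\end{Proposition}

\begin{proof}
Let $n$ be a power of $2$, and put $\Delta:=T/n$ and $t_i:=i\Delta$. Define
\[
S_i:=\exp\Big(\frac{X_{t_i}}{\sqrt{\overline a\Delta}}-\frac i2\Big),\qquad
\chi_i:=\frac{\overline a\Delta-\langle X\rangle_{t_i}+\langle X\rangle_{t_{i-1}}}{(\overline a-\underline a)\Delta},\qquad\pi_i:=\prod_{j=1}^i(1-\chi_j),
\]
so that $\chi_i\in[0,1]$ q.s. Let
\[
\xi_n:=\Big(\sum_{i=1}^nS_i\chi_i\pi_{i-1}\Big)^{1/p}.
\]
This is a continuous function of the quasi--continuous variables $X_{t_i}$ and $\langle X\rangle_{t_i}$, and it has moments of all orders. So $\xi_n\in L^p_G$.

Under each $\P\in\Pc_0$, the sequence $(S_i)$ is a super--martingale. So is $\sum_{i\le k}S_i\chi_i\pi_{i-1}+S_k\pi_k$, whose $k$-th increment is $\pi_{k-1}(S_k-S_{k-1})$. Hence $\widehat\E[\xi_n^p]\le1$.

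For $i<n$, under $\Pb_{t_i}$ we have $\chi_1=\dots=\chi_i=0$ and $\chi_{i+1}=1$. Thus $\xi_n=S_{i+1}^{1/p}$, and by Jensen's inequality
\[
\widehat\E_{t_i}[\xi_n]\ge\E^{\Pb_{t_i}}\big[S_{i+1}^{1/p}\big|\Fc_{t_i}\big]\ge e^{-1/(2p)}S_i^{1/p},\quad\Pb\text{--a.s.}
\]
Under $\Pb$, $(S_i)_{i\le n}$ has the law of the first terms of the martingale $\exp(B_i-i/2)$, where $B$ is a standard Gaussian random walk. This martingale has mean $1$ and tends to $0$, so its supremum is not integrable. Therefore $\E^{\Pb}[\sup_{r\in\T}\widehat\E_r[\xi_n]^p]\to\infty$.

Choose $n_k$ such that this quantity exceeds $4^{kp}$, and take $\xi:=\sum_k2^{-k}\xi_{n_k}\in L^p_G$. The claim follows from the monotonicity and positive homogeneity of $\widehat\E_r$.
\end{proof}

\appendix
\section{Auxiliary results for a single BSDE}

We fix $(t,\P)\in\Sc$ and write $\E$ for $\E^\P$. For classical martingale inequalities we refer to \cite[Chapters VI and VII]{DM}.

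\begin{Lemma}[Linearisation]\label{lem:lin}
Let $t\le s_0\le T$. For $i=1,2$, let $h^i$ be a generator, $Y^i$ a c\`adl\`ag semi--martingale and $K^i$ a predictable process of finite variation, such that $Y^i+\int h^i(Y^i,\nabla Y^i)ds+K^i$ is a local martingale on $[s_0,T]$. There are $\Q\in\Qc(\P)$, equal to $\P$ on $\Gc_{s_0}$, and $\Gamma=\exp(\int_{s_0}^\cdot\lambda_sds)$ with $|\lambda|\le\mu$, such that
\[
\Gamma(Y^1-Y^2)+\int_{s_0}^\cdot\Gamma_s\big((h^1_s-h^2_s)(Y^2_s,\nabla Y^2_s)ds+d(K^1-K^2)_s\big)
\]
is a $\Q$--local martingale on $[s_0,T]$.
\end{Lemma}

\begin{proof}
Write $h^1(Y^1,\nabla Y^1)-h^1(Y^2,\nabla Y^2)=\lambda(Y^1-Y^2)+\gamma\cdot\nabla(Y^1-Y^2)$, with $|\lambda|\le\mu$ and $\|\gamma\|\le L$. Apply It\^o's formula, and Girsanov's theorem with the density $\mathcal E(\int_{s_0}^\cdot\gamma\cdot dW)$.
\end{proof}

The next lemma extends the $L^1$ theory of \cite{RTY} to our filtrations.

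\begin{Lemma}[Wellposedness]\label{lem:bsde}
Let $h$ be a generator, and let $D:=|\eta|+\int_t^T|h^0_s|ds\in\L(\P)$.

{\rm(i)} There is a unique $h$--solution $Y\in\D(\P)$ with $Y_T=\eta$. For some $\Q\in\Qc(\P)$ and all stopping times $\tau$, we have $|Y_\tau|\le e^{\mu T}\E^\Q[D|\Gc_\tau]$.

{\rm(ii)} {\rm(Comparison)} If $Y'$ is an $h'$--super--solution with $(Y')^-\in\D(\P)$, $h'\ge h$ and $Y'_T\ge\eta$, then $Y'\ge Y$.

{\rm(iii)} {\rm(Stability)} If $Y'\in\D(\P)$ is an $h'$--solution, then
\[
\sup_\tau\|Y'_\tau-Y_\tau\|_\P\le e^{\mu T}\Big\||Y'_T-\eta|+\int_t^T|h'_s-h_s|(Y_s,\nabla Y_s)ds\Big\|_\P .
\]

{\rm(iv)} Let $\tau>t$ be an $\F$--stopping time, let $\eta$ be $\Gc_\tau$--measurable, and let $h$ vanish after $\tau$. Then $\eta':=\E[\eta|\Fc_\tau]\in\L(\P)$, and the solution with terminal value $\eta'$ equals $Y$ on $[t,\tau)$.
\end{Lemma}

\begin{proof}
We start with the properties of a given solution $Y\in\D(\P)$. In (ii), Lemma \ref{lem:lin} shows that $\Gamma(Y'-Y)^-$ is a $\Q$--local sub--martingale. It is of class (D) and vanishes at $T$, so it vanishes identically. This also gives uniqueness. In (iii), $\Gamma|Y'-Y|+\int\Gamma|h'-h|(Y,\nabla Y)ds$ is a $\Q$--local sub--martingale. By localisation,
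\[
|Y'_\tau-Y_\tau|\le e^{\mu T}\E^\Q\Big[|Y_T'-\eta|+\int_t^T|h'_s-h_s|(Y_s,\nabla Y_s)ds\,\Big|\,\Gc_\tau\Big],
\]
and \eqref{eq:jensen} gives (iii). The same inequality, for $Y$ and the zero solution of $h-h^0$, gives the bound in (i).

We turn to existence. If $\eta$ and $h^0$ are bounded, the Picard iterations converge in $L^2$ by the classical contraction argument \cite{EH}, and the solution is bounded. In general, let $Y^n$ be the solution with the truncated data $(h^{n,n},\eta^{n,n})$, and put
\[
\eps_n:=\Big\|(|\eta|-n)^++\int_t^T(|h^0_s|-n)^+ds\Big\|_\P\longrightarrow0 .
\]
By \eqref{eq:trunc} and (iii), $\sup_\tau\|Y^n_\tau-Y^m_\tau\|_\P\le C(\eps_n+\eps_m)$. The $\Q$--martingale associated with $Y^n-Y^m$ by Lemma \ref{lem:lin} has $L^1(\Q)$ norm at most $C(\eps_n+\eps_m)$. The weak $L^1$ inequalities of Doob and Burkholder, together with \eqref{eq:equiv}, show that $(Y^n-Y^m)^*$ and $[Y^n-Y^m]_T$ tend to $0$ in probability.

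Pass to a subsequence whose successive differences are a.s.\ summable, uniformly for $Y^n$ and in $L^2(ds)$ for $\nabla Y^n$. Call the limits $Y$ and $z$. By Fatou's lemma $\sup_\tau\|Y^n_\tau-Y_\tau\|_\P\to0$, so $Y\in\D(\P)$. The process $\bar h:=\sup_n|h^{n,n}(Y^n,\nabla Y^n)|$ is a.s.\ integrable in time. Stop at the first time when $\int_t^\cdot\bar h_sds$ reaches $k$. The stopped martingales $N^n:=Y^n+\int_t^\cdot h^{n,n}(Y^n,\nabla Y^n)ds$ converge in $L^1$ to the stopped process $N:=Y+\int_t^\cdot h(Y,z)ds$. So $N$ is a local martingale. By Burkholder's inequality again, $[N^n-N]_T\to0$ in probability, whence $z=\nabla Y$.

For (iv), each density $\Lambda_\tau$ is $\Fc_\tau$--measurable up to null sets. So $\|(|\eta'|-n)^+\|_\P\le\|(|\eta|-n)^+\|_\P$ by Jensen's inequality. The process $J:=(\eta-\eta')\1_{[\tau,T]}$ is a martingale, since $A\cap\{s<\tau\le s'\}\in\Fc_\tau$ for $A\in\Fc_{s+}$. As $\nabla J=0$, the process $Y-J$ is the solution with terminal value $\eta'$.
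\end{proof}

In the next lemma $t=0$. It is a variant of the nonlinear Doob--Meyer theorem of Peng \cite{Peng} and Bouchard, Possama\"i and Tan \cite{BPT}. Our proof needs no crossing inequality for nonlinear super--martingales; see \cite{PRS1} for the difficulties that those raise.

\begin{Lemma}[Regularisation and decomposition]\label{lem:dm}
Let $h$ be a generator with $h^0=0$, and let $\Yt$ denote its solutions. Let $(u_r)_{r\in\T}$ be non--negative and uniformly bounded, with $u_r$ measurable for the augmentation of $\Fc_r$. Suppose that
\[
u_r\ge\E\big[\Yt_r(r',u_{r'})\big|\Fc_r\big],\qquad r<r'\text{ in }\T .
\]
Then, a.s., $U_s:=\lim_{\T\ni r\downarrow s,\,r>s}u_r$ exists for all $s<T$. With $U_T:=u_T$, the process $U$ is an $h$--super--solution, and $\E[U_0]\le u_0$. Moreover, $\Yt_s(r,u_r)\to U_s$ in $L^1$ as $r\downarrow s$.
\end{Lemma}

\begin{proof}
(i) Let $r_i:=iT2^{-k}$. On $[r_i,r_{i+1})$, put $Y^k:=\Yt(r_{i+1},u_{r_{i+1}})$ and $h^k:=h(Y^k,\nabla Y^k)$. By Lemma \ref{lem:bsde}, all the $Y^k$ and $u_r$ take values in some interval $[0,c]$. By Jensen's inequality and the hypothesis, $\E[(c-Y^k_{r_i})^2]\ge\E[(c-u_{r_i})^2]$. It\^o's formula for $(c-Y^k)^2$ on each interval, summed over $i$, gives
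\[
\E\int_0^T\|\nabla Y^k_s\|^2ds\le c^2+2c\,\E\int_0^T\big(\mu c+L\|\nabla Y^k_s\|\big)ds .
\]
So $(h^k)$ is bounded in $L^2(ds\otimes\P)$. Let $\bar h$ be a predictable weak limit point.

For $r<r'$ in the $k$-th grid, we have $\E[u_{r'}+\int_r^{r'}h^k_sds|\Fc_r]\le u_r$. Hence $u_r+\int_0^r\bar h_sds$ is a super--martingale on $\T$, for the augmented filtration $(\Fc_r)$. By the classical regularisation theorem, $U$ exists and is c\`adl\`ag, $U+\int_0^\cdot\bar h_sds$ is a $\G$--super--martingale, and $\E[U_r|\Fc_r]\le u_r$. This super--martingale has a square integrable supremum. So $U$ is the sum of a square integrable martingale and a predictable process $A$ with square integrable variation.

(ii) Put $B:=A+\int_0^\cdot h_s(U_s,\nabla U_s)ds$. We must show that $B$ is non--increasing. For $r<r'$ in $\T$, Lemma \ref{lem:bsde}(ii) and (iv) give $u_r\ge\E[\Yt_r(r',U_{r'})|\Fc_r]$. Conditioning on $\Gc_s$ and letting $r\downarrow s$, we get $U_s\ge\Yt_s(r',U_{r'})$ for $s<r'$.

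Apply Lemma \ref{lem:lin} on $[r_i,r_{i+1}]$ to $U$ and $\Yt(r_{i+1},U_{r_{i+1}})$. If $\Lambda^i$ is the resulting density and $\Gamma^i$ the discount factor, we obtain
\[
\E\Big[\int_{r_i}^{r_{i+1}}R^k_sdB_s\,\Big|\,\Gc_{r_i}\Big]\le0,\qquad\text{where }R^k_s:=\Lambda^i_{r_{i+1}}\Gamma^i_s\text{ on }(r_i,r_{i+1}] .
\]
Moreover $\E[\sup_s|R^k_s-1|^4]\le C\sum_i(r_{i+1}-r_i)^2\to0$. Summing over $i$ and letting $k\to\infty$ gives $\E[B_{r'}-B_r|\Gc_r]\le0$ for $r<r'$ in $\T$. So $B$ is a predictable super--martingale of integrable variation, and is therefore non--increasing.

(iii) Lemma \ref{lem:lin} also gives $\Yt_s(r,u_r)=\E[\Lambda_r\Gamma_ru_r|\Gc_s]$, where $\Lambda$ and $\Gamma$ depend on $r$ and $\E[|\Lambda_r\Gamma_r-1|^2]\le C(r-s)$. The last claim follows.
\end{proof}

The next estimate is what allows us to state the minimality condition under $\P$ itself, rather than under a linearising measure.

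\begin{Lemma}[An $L^1$ estimate]\label{lem:K}
Let $h$ be a generator with $h^0=0$, and let $U\ge0$ be an $h$--super--solution with non--decreasing part $K$. Then, for $s_0\in[t,T]$,
\[
\E[K_T-K_{s_0}]\le C\sup_{\tau\ge s_0}\|U_\tau\|_\P .
\]
\end{Lemma}

\begin{proof}
If $L=0$, then $e^{-\mu s}U+\int e^{-\mu s}dK$ is a non--negative local super--martingale, and the claim follows. Let $L>0$. Put $\beta:=\int_{s_0}^\cdot e_s\cdot dW_s$, where $e:=\nabla U/\|\nabla U\|$ and $0/0=0$. Define
\[
\tau_0:=s_0,\qquad\tau_{i+1}:=\inf\{s>\tau_i:|\beta_s-\beta_{\tau_i}|=1\}\wedge T .
\]
On $[\tau_i,\tau_{i+1}]$, the process $R:=\mathcal E(-L(\beta-\beta_{\tau_i}))$ is at least $e^{-L-L^2T/2}$, and $d[R,U]=-LR\|\nabla U\|ds$. Since $-h(U,\nabla U)\le\mu U+L\|\nabla U\|$, the process $e^{-\mu s}RU+\int_{\tau_i}^\cdot e^{-\mu s}RdK$ is a non--negative local super--martingale on this interval. Hence
\[
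\E[K_{\tau_{i+1}}-K_{\tau_i}]\le C\,\E[U_{\tau_i}\1_{\{\tau_i<T\}}].
\]

To sum these bounds, define a continuous process by
\[
\Lambda_s:=(\cosh L)^i\cosh\big(L(\beta_s-\beta_{\tau_i})\big)e^{-L^2\langle\beta\rangle_s/2},\qquad s\in[\tau_i,\tau_{i+1}],\ \tau_i<T .
\]
It satisfies $d\Lambda=\Lambda L\tanh(L(\beta-\beta_{\tau_i}))d\beta$, so it is the density process of an element of $\Qc(\P)$. On $\{\tau_i<T\}$ we have $\Lambda_{\tau_i}\ge(\cosh L)^ie^{-L^2T/2}$. Therefore
\[
\E[U_{\tau_i}\1_{\{\tau_i<T\}}]\le e^{L^2T/2}(\cosh L)^{-i}\|U_{\tau_i}\|_\P ,
\]
and we conclude by summing a geometric series.
\end{proof}

For power functions, the last lemma is due to Bouchard, Possama\"i, Tan and Zhou \cite{BPTZ}.

\begin{Lemma}[Estimates for moderate functions]\label{lem:Phi}
Let $\Phi$ be convex and increasing, with $\Phi(0)=0$ and $x\Phi'(x)\le q\Phi(x)$. Let $Y$ be an $h$--super--solution, with components as in \eqref{eq:dyn} and $M_t=0$. Then
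\[
\E\Big[\Phi\Big(\Big(\int_t^T\|\nabla Y_s\|^2ds\Big)^{1/2}+[M]_T^{1/2}+K_T\Big)\Big]\le C\,\E\Big[\Phi\Big(Y^*+\int_t^T|h^0_s|ds\Big)\Big].
\]
\end{Lemma}

\begin{proof}
Consider first a local super--martingale $S=S_t+N-K$ with $\E[\Phi(S^*)]<\infty$. It is of class (D), and $\E[K_T-K_\tau|\Gc_\tau]\le\E[2S^*|\Gc_\tau]$. The Garsia--Neveu lemma gives $\E[\Phi(K_T)]\le C\E[\Phi(S^*)]$. Since $N^*\le2S^*+K_T$, the Burkholder--Davis--Gundy inequality for moderate convex functions then gives
\[
\E\big[\Phi([N]_T^{1/2}+K_T)\big]\le C\,\E[\Phi(S^*)].
\]

Apply this on an interval of length $\Delta$ to $S:=Y+\int h(Y,\nabla Y)ds$, stopped when $\int\|\nabla Y\|^2ds$ reaches $n$. Let $H\le\sqrt n$ be the $L^2(ds)$ norm of $\nabla Y$ on the stopped interval. We have
\[
[N]=H^2+[M]\ \text{ at the end of the interval},\qquad S^*\le(1+\mu T)Y^*+\int_t^T|h^0_s|ds+L\sqrt\Delta\,H ,
\]
where the brackets are taken over that interval. By convexity, $\Phi(L\sqrt\Delta H)\le L\sqrt\Delta\,\Phi(H)$ when $L\sqrt\Delta\le1$. So for $\Delta$ small, depending only on $q$ and $L$, the term in $H$ is absorbed by the left--hand side. It remains to let $n\to\infty$ and to add up finitely many intervals.
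\end{proof}

\end{document}
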